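\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Lc}{L}
\newcommand{\dns}{\textrm{DN-S}}
\newcommand{\dss}{\textrm{DSS}}

\begin{document}

\title[Disjointly non-singular operators: a short proof]{A short proof of the characterizations
of disjointly non-singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gonz\'alez, Mart\'\i nez-Abej\'on and Martin\'on characterized the disjointly non-singular
operators on a Banach lattice by their action on disjoint sequences, and by the kernels of their
compact perturbations.
We derive both characterizations, for arbitrary Banach lattices, from one elementary lemma.
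The argument needs no perturbation theory of semi-Fredholm operators and no selection or
perturbation principle for basic sequences.
As an application, we identify the perturbation class of these operators on $L_p$ without using
that $L_p$ is primary.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The \emph{disjointly non-singular operators} were introduced by Gonz\'alez,
Mart\'\i nez-Abej\'on and Martin\'on \cite{GMM:21} as a lattice counterpart of the tauberian
operators on $L_1$ studied in \cite{GM:97}.
Their main theorem \cite[Theorem 2.8]{GMM:21} describes these operators in three ways by means of
disjoint sequences, and \cite[Theorem 2.10]{GMM:21} adds a \emph{perturbative characterization}.
Later work on the subject starts from these two results \cite{Bil:25,CG:26,GM:23}.
Our purpose is to give them a simpler proof.

The proof of the main theorem in \cite{GMM:21} begins by applying the theorem that an operator
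which is not upper semi-Fredholm is compact on some infinite dimensional subspace.
That subspace need not contain disjoint vectors, so a block basis close to it is selected, and
compactness is carried over by a perturbation argument.
A lemma on finite dimensional intersections with the tails of a basic sequence and a second block
construction close the cycle of implications.
The perturbative characterization depends, in addition, on the stability of upper semi-Fredholm
operators under strictly singular perturbations and on a description of dispersed subspaces by
closed sums.
Bilokopytov \cite{Bil:22} found further equivalent conditions, one of which is a lower bound for
the operator on a tail of each disjoint sequence.
In his parallel study of upper semi-Fredholm operators \cite[Section 3]{Bil:22}, such a bound is
deduced from the semi-Fredholm property by the same intersection lemma, and the way back to that
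property passes through the selection of basic sequences.

We go around the cycle in the opposite direction, obtaining the bound on a tail first and the
semi-Fredholm property from it.
If the bound fails on every tail, then it fails on finite linear combinations, and these can be
taken from successive blocks.
They are therefore exactly disjoint, and nothing has to be approximated or transferred.
In this way all the auxiliary results mentioned above become unnecessary.
What remains is Lemma \ref{lemma:key}, which uses only the Hahn--Banach theorem, together with the
open mapping theorem and basic facts on finite dimensional subspaces.

The two devices in that lemma are not new.
The first is a gliding hump, a block form of the classical argument behind
\cite[Proposition 2.c.4]{LT-I:77}.
The second is the series of rank one operators that appears in the proof of
\cite[Theorem 2.10]{GMM:21} and in \cite[Section 3]{Bil:22}.
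Our contribution is to show that they suffice.
Section \ref{sect:char} contains the complete proof.
In Section \ref{sect:Lp} the same lemma shortens the solution of the perturbation class problem
for $L_p$ given in \cite[Theorem 3.16]{GMM:21}.
\medskip

The letter $E$ stands for a Banach lattice, $Y$ for a Banach space, and $\Lc(E,Y)$ for the bounded
linear operators between them.
We write $N(T)$ and $R(T)$ for the kernel and the range of $T$, and $[x_n]$ for the closed linear
span of $(x_n)$.
A \emph{block sequence} of $(x_n)$ is a sequence of non-zero vectors
$y_k\in\spn\{x_n : m_{k-1}<n\leq m_k\}$, where $0=m_0<m_1<\cdots$.

An operator $T$ is \emph{bounded below} on a subspace $M$ when $\|Tx\|\geq c\|x\|$ for some $c>0$
and all $x\in M$.
It is \emph{strictly singular} when this happens on no closed infinite dimensional subspace, and
\emph{upper semi-Fredholm} when $\dim N(T)<\infty$ and $R(T)$ is closed.

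\section{Characterizations of disjointly non-singular operators}\label{sect:char}

All disjoint sequences are understood to consist of non-zero vectors.
We need two immediate consequences of disjointness.
A block sequence of a disjoint sequence $(x_n)$ is again disjoint, because disjoint complements
are linear subspaces.
Also $|\sum_{i=1}^n a_ix_i|=\sum_{i=1}^n|a_i|\,|x_i|$, and so
\begin{equation}\label{eq:coef}
|a_j|\,\|x_j\|\leq \Big\|\sum_{i=1}^n a_ix_i\Big\| \qquad (1\leq j\leq n).
\end{equation}
In particular, $[x_n]$ is infinite dimensional.

\begin{Def}[\cite{GMM:21}]
We call $T\in\Lc(E,Y)$ \emph{disjointly non-singular}, and write $T\in\dns(E,Y)$, when
$T|_{[x_n]}$ fails to be strictly singular for each disjoint sequence $(x_n)$ in $E$.
\end{Def}

\begin{Lemma}\label{lemma:key}
Let $T\in\Lc(E,Y)$ and let $(x_n)$ be a disjoint sequence in $E$.
\begin{enumerate}
\item[(a)] Either $T$ is bounded below on some tail $[x_n : n>m]$, or $(x_n)$ has a normalized
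block sequence $(y_k)$ with $\|Ty_k\|\to 0$.
\item[(b)] If $(x_n)$ is normalized, $\liminf_n\|Tx_n\|=0$ and $\e>0$, then $T$ agrees on the
closed span of some subsequence $(z_k)$ with a compact operator $C\in\Lc(E,Y)$ of norm less
than $\e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Assume that $T$ is bounded below on no tail, and let $m_0=0$.
Given $m_{k-1}$, the inequality $\|Ty\|\geq\|y\|/k$ cannot hold throughout
$\spn\{x_n : n>m_{k-1}\}$, since it would extend to the closure.
So there are $m_k>m_{k-1}$ and a unit vector $y_k\in\spn\{x_n : m_{k-1}<n\leq m_k\}$ with
$\|Ty_k\|<1/k$.

(b) Choose $(z_k)$ with $\sum_k\|Tz_k\|<\e$.
By \eqref{eq:coef} and the Hahn--Banach theorem, there are norm one functionals $z_k^*\in E^*$ with
$z_k^*(z_j)=\delta_{kj}$.
Put $Cx=\sum_k z_k^*(x)\,Tz_k$.
This series of finite rank operators converges absolutely in operator norm, so $C$ is compact and
$\|C\|<\e$.
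Finally $Cz_j=Tz_j$ for all $j$, hence $C=T$ on $[z_k]$.
\end{proof}

We can now prove the main theorem of \cite{GMM:21}.

\begin{Thm}\label{thm:main}
Each of the following conditions on $T\in\Lc(E,Y)$ implies the other three:
\begin{enumerate}
\item $T\in\dns(E,Y)$.
\item $T|_{[x_n]}$ is non-compact whenever $(x_n)$ is disjoint.
\item $T|_{[x_n]}$ is upper semi-Fredholm whenever $(x_n)$ is disjoint.
\item $\liminf_n\|Tx_n\|>0$ whenever $(x_n)$ is normalized and disjoint.
\end{enumerate}
\end{Thm}
\begin{proof}
(1)$\Rightarrow$(2) Compact operators are strictly singular.

(2)$\Rightarrow$(4) If (4) fails, Lemma \ref{lemma:key}(b) gives a disjoint sequence $(z_k)$ with
$T|_{[z_k]}$ compact.

(4)$\Rightarrow$(3) Block sequences of $(x_n)$ are disjoint, so (4) excludes the second alternative
in Lemma \ref{lemma:key}(a).
Thus $T$ is bounded below on some $Z=[x_n : n>m]$.
Now $[x_n]=Z+F$ with $F=\spn\{x_1,\ldots,x_m\}$.
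Hence the kernel of $T|_{[x_n]}$, which meets $Z$ only at $0$, has dimension at most $m$.
The range $T(Z)+T(F)$ is closed, because $T(Z)$ is closed and $T(F)$ is finite dimensional.

(3)$\Rightarrow$(1) The kernel of $T|_{[x_n]}$ has a closed complement $W$ in $[x_n]$, which is
infinite dimensional.
Since $T$ maps $W$ bijectively onto the closed subspace $T([x_n])$, it is bounded below on $W$ by
the open mapping theorem.
\end{proof}

As in \cite{GMM:21}, a closed subspace $M$ of $E$ is \emph{dispersed} when no normalized disjoint
sequence $(x_n)$ satisfies $\dist(x_n,M)\to 0$.
Both halves of the next result follow from part (b) of the lemma.

\begin{Thm}[Perturbative characterization]\label{thm:pert}
Let $T\in\Lc(E,Y)$.
Then $T\in\dns(E,Y)$ precisely when, for all compact $K\in\Lc(E,Y)$, the kernel $N(T+K)$ is
dispersed.
\end{Thm}
\begin{proof}
If $T\notin\dns(E,Y)$, then condition (4) fails.
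By Lemma \ref{lemma:key}(b) there is a compact $C$ such that $N(T-C)$ contains a normalized
disjoint sequence, and so it is not dispersed.

Now let $K$ be compact, and suppose that $\dist(x_n,N(T+K))\to 0$ for a normalized disjoint
sequence $(x_n)$.
Then $\|(T+K)x_n\|\to 0$, and Lemma \ref{lemma:key}(b) shows that $T+K$ is compact on the closed
span of a subsequence.
So is $T=(T+K)-K$, and condition (2) fails.
\end{proof}

Following \cite{HR:89}, $K\in\Lc(E,Y)$ is \emph{disjointly strictly singular}, written
$K\in\dss(E,Y)$, when it is bounded below on the closed span of no disjoint sequence.
The stability result \cite[Corollary 2.9(1)]{GMM:21}, which we did not need above, also follows
directly.

\begin{Cor}\label{cor:dss}
The sum of $T\in\dns(E,Y)$ and $K\in\dss(E,Y)$ belongs to $\dns(E,Y)$.
\end{Cor}
\begin{proof}
Otherwise $\liminf_n\|(T+K)x_n\|=0$ for a normalized disjoint sequence $(x_n)$.
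By condition (4) and Lemma \ref{lemma:key}(a), we have $\|Tx\|\geq c\|x\|$ on some
$[x_n : n>m]$, with $c>0$.
By Lemma \ref{lemma:key}(b), $(x_n)_{n>m}$ has a subsequence $(z_k)$ with
$\|(T+K)|_{[z_k]}\|<c/2$.
Then $\|Kx\|\geq (c/2)\|x\|$ on $[z_k]$, a contradiction.
\end{proof}

\section{The perturbation class for operators on $L_p$}\label{sect:Lp}

Here $L_p=L_p(0,1)$ and $1\leq p<\infty$.
The results of this section are \cite[Corollary 3.15 and Theorem 3.16]{GMM:21} for $p>1$, and go
back to \cite{GM:97} for $p=1$.
About $L_p$ we use only that $L_p(A)$ is isomorphic to $L_p$ for each interval $A$, and that the
closed span of a disjoint sequence is complemented in $L_p$ \cite[Proposition 6.4.1]{AK:06}.

\begin{Prop}\label{prop:copy}
If there exists $T\in\dns(L_p,Y)$, then $L_p\times L_p$ embeds isomorphically in $Y$.
\end{Prop}
\begin{proof}
Take pairwise disjoint intervals $A_n$ in $(0,1)$.
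If $T$ were bounded below on no $L_p(A_n)$, we could pick unit vectors $f_n\in L_p(A_n)$ with
$\|Tf_n\|<1/n$, contrary to Theorem \ref{thm:main}.
So some $L_p(A_n)$ embeds in $Y$, and halving $A_n$ shows that this space is isomorphic to
$L_p\times L_p$.
\end{proof}

As in \cite{GM:97,GMM:21}, the operator constructed in the next proof equals $-K$ on a
complemented subspace and is an embedding on a complement; see \cite{GPS:20} for the analogous
problem for semi-Fredholm operators.
The argument in \cite{GMM:21} distinguishes three relative positions of two subspaces of $Y$, and
it uses that $L_p$ is primary.
We avoid both by keeping two copies of $L_p$ in $Y$ and letting Lemma \ref{lemma:key} choose
between them.

\begin{Thm}\label{thm:class}
Assume that $\dns(L_p,Y)\neq\emptyset$.
Then $\dss(L_p,Y)$ consists exactly of those $K\in\Lc(L_p,Y)$ for which
$K+\dns(L_p,Y)\subset\dns(L_p,Y)$.
\end{Thm}
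\begin{proof}
One inclusion is Corollary \ref{cor:dss}.
For the other, let $K$ be bounded below on $[f_n]$, where $(f_n)$ is disjoint.

Proposition \ref{prop:copy} provides isomorphic embeddings $J_1,J_2:L_p\to Y$ and $a>0$ such that
$\|u\|\leq a\|u-v\|$ for $u\in R(J_1)$ and $v\in R(J_2)$.
For such $u,v$ and any $y\in Y$,
$$
\|y\|\leq\|y-u\|+a\|u-v\|\leq(1+a)\big(\|y-u\|+\|y-v\|\big).
$$
Let $Q_i:Y\to Y/R(J_i)$ be the quotient maps.
Taking $y=Kf$ and the infimum over $u$ and $v$, we find $c>0$ such that
$$
\|Q_1Kf\|+\|Q_2Kf\|\geq c\|f\| \qquad (f\in[f_n]).
$$
By the two parts of Lemma \ref{lemma:key}, either $Q_1K$ is bounded below on a tail of $(f_n)$, or
it has norm less than $c/2$ on the closed span of a block sequence.
In the latter case $Q_2K$ is bounded below on that span.
So there are $i\in\{1,2\}$ and a disjoint sequence $(g_k)$ such that $Q_iK$ is bounded below on
$[g_k]$.

Let $P$ be a bounded projection of $L_p$ onto $[g_k]$, and set
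$$
T=J_i(I-P)-KP.
$$
From $Q_iT=-Q_iKP$ we get $\|Pf\|\leq b\|Tf\|$ for some $b>0$ and all $f\in L_p$.
Consequently $\|J_i(I-P)f\|\leq(1+b\|K\|)\|Tf\|$.
Since $J_i$ is an embedding, these two estimates show that $T$ is bounded below on $L_p$, and so
$T\in\dns(L_p,Y)$.
But $T+K$ vanishes on $[g_k]$, hence $T+K\notin\dns(L_p,Y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK:06} F. Albiac, N.J. Kalton.
\emph{Topics in Banach space theory.} Graduate Texts in Math. 233. Springer, 2006.

\bibitem{Bil:22} E. Bilokopytov.
\emph{Disjointly non-singular operators on order continuous Banach lattices complement the
unbounded norm topology.} J. Math. Anal. Appl. 506 (2022) 125556; arXiv:2101.06566.

\bibitem{Bil:25} E. Bilokopytov.
\emph{Disjointly non-singular operators and various topologies on Banach lattices.}
arXiv:2501.03866.

\bibitem{CG:26} A. Caldera, M. Gonz\'alez.
\emph{$L$-tauberian operators and subspaces with equi-integrable unit ball.} arXiv:2610.32432.

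\bibitem{GM:97} M. Gonz\'alez, A. Mart\'\i nez-Abej\'on.
\emph{Tauberian operators on $L_1(\mu)$ spaces.} Studia Math. 125 (1997) 289--303.

\bibitem{GMM:21} M. Gonz\'alez, A. Mart\'\i nez-Abej\'on, A. Martin\'on.
\emph{Disjointly non-singular operators on Banach lattices.} J. Funct. Anal. 280 (2021) 108944;
arXiv:2012.10683. Results are numbered as in the arXiv version.

\bibitem{GM:23} M. Gonz\'alez, A. Martin\'on.
\emph{Disjointly non-singular operators: Extensions and local variations.} arXiv:2302.04514.

\bibitem{GPS:20} M. Gonz\'alez, J. Pello, M. Salas-Brown.
\emph{The perturbation classes problem for subprojective and superprojective Banach spaces.}
J. Math. Anal. Appl. 489 (2020) 124191.

\bibitem{HR:89} F.L. Hern\'andez, B. Rodr\'\i guez-Salinas.
\emph{On $\ell_p$ complemented copies in Orlicz spaces II.} Israel J. Math. 68 (1989) 27--55.

\bibitem{LT-I:77} J. Lindenstrauss, L. Tzafriri.
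\emph{Classical Banach spaces I. Sequence spaces.} Springer, 1977.

\end{thebibliography}

\end{document}
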